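\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}

\title{The spectra of $\FI$--sets with relations}
\author{Claude}
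\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos, Speyer and White proved that a relation on a finitely generated $\FI$--set is described by finitely many matrices with polynomial entries, one for each partition $\lambda$, so that its eigenvalues are algebraic functions of $n$. We give a sharp form of their theorem and prove its converse. In generation degree at most $d$, the entries of the $\lambda$--matrix are integer-valued polynomials of degree at most $d-|\lambda|$. Up to additional eigenvalues, which can be kept out of any given finite set, this is the only restriction on these matrices up to similarity. For $\FI$--graphs there are exactly two more restrictions on an eigenvalue: it is totally real from $n=d+\lambda_1-1$ onwards, and its branches of maximal growth are unramified at infinity. This determines, for every $d$, all eigenvalues and multiplicities that occur. In particular, an algebraic function is an eigenvalue of a finitely generated $\FI$--graph if and only if its values at large integers are totally real algebraic integers.
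\end{abstract}

\maketitle

\section{Introduction}

Subdivide every edge of the complete graph $K_n$. The vertices of the resulting graph are the subsets of $[n]=\{1,\dots,n\}$ of size one or two. For $n\geq 4$ its adjacency matrix has eigenvalues
\[
\pm\sqrt{2n-2},\qquad \pm\sqrt{n-2},\qquad 0,
\]
with multiplicities $1$, $n-1$ and $\binom n2-n$. By a theorem of Ramos, Speyer and White \cite{RSW}, every family of graphs built in this uniform way has algebraic eigenvalues and polynomial multiplicities. Their theorem does not say which ones can appear. The answer depends on the number $d$ of elements of $[n]$ that we allow in the name of a vertex.
\begin{itemize}
\item For an integer $c\geq1$, the function $\sqrt{n-c}$ appears if and only if $c\leq 2d-2$.
\item The function $n+\sqrt n$ appears for directed graphs with $d=1$, but undirected graphs need $d=2$.
\item The function $\binom n6^{1/2}$ grows only like $n^3$, but directed graphs need $d=5$ and undirected graphs need $d=6$.
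\end{itemize}
The purpose of this paper is to give the complete list, for every $d$.

We use the language of \cite{RSW}, which comes from representation stability \cite{CEF}. An \emph{$\FI$--set} $X$ is a functor $[n]\mapsto X_n$ from finite sets and injections to finite sets. It is \emph{generated in degree $\leq d$} if, for $n>d$, every element of $X_n$ comes from $X_d$. A \emph{relation} between $X$ and $Y$ is an $\FI$--subset $R\subseteq X\times Y$, and $r_n:\Q X_n\to\Q Y_n$ sends $x$ to the sum of the elements related to it. An \emph{$\FI$--graph} \cite{RW} is an $\FI$--set with a symmetric self-relation. It is \emph{simple} if it has no loops.

For a partition $\lambda$, put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$, and let $\Sp(\lambda[n])$ be the Specht module of the symmetric group $\Sn_n$ over $\Q$. The map $r_n$ induces a map $r_{n,\lambda}$ on the multiplicity spaces of $\Sp(\lambda[n])$. Theorem~B of \cite{RSW} says that, for $n\gg0$ and in suitable bases, the entries of $r_{n,\lambda}$ are polynomials in $n$. The statement about eigenvalues is their Corollary~C.

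Let $F=\Q(t)$, and regard elements of $\overline F$ as algebraic functions of a large real number $t$. Let $I_e$ be the group of integer-valued polynomials of degree at most $e$. \textbf{Whenever $d$ and $\lambda$ are given, with $|\lambda|\leq d$, we write}
\[
\ell=|\lambda|,\qquad e=d-|\lambda|,\qquad \tau=d+\lambda_1-1.
\]
Our starting point is a quantitative form of the polynomiality theorem. Induced $\FI$--sets and types are defined in Section~\ref{sec:defs}.

\begin{thmab}\label{thmA}
Let $R$ be a relation between $\FI$--sets $X$ and $Y$ generated in degree $\leq d$, and let $|\lambda|\leq d$. For $n\gg0$ there are bases in which $r_{n,\lambda}$ is the value at $t=n$ of a matrix $r_\lambda(t)$ with entries in $I_e$. If $X$ and $Y$ are induced and $R$ is a union of types, this holds for all $n\geq d+\lambda_1$. If $X=Y$ and $R$ is symmetric, then $r_\lambda(t)$ is self-adjoint for a form with polynomial entries which is positive definite at every real $t>\tau$.
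\end{thmab}

We call $r_\lambda$ the \emph{$\lambda$--block} of $R$. The blocks with $|\lambda|>d$ are empty. When $X=Y$ we use the same basis in source and target, so the similarity class of $r_\lambda$ over $F$ depends only on $R$.

Our main results say that Theorem~\ref{thmA} cannot be improved. Let $I_e^i$ be the group generated by products of $i$ elements of $I_e$. Proposition~\ref{prop:weight} gives an explicit basis of it.

\begin{definition}\label{def:adm}
Let $f\in\overline F$ have minimal polynomial $P(z,t)=z^N+a_1z^{N-1}+\dots+a_N$. We say that $f$ has \emph{weight $\leq e$} if $a_i\in I_e^i$ for all $i$. We say that $f$ is \emph{$(d,\lambda)$--admissible} if
\begin{enumerate}[(i)]
\item $f$ has weight $\leq e$;
\item for every real $t\geq\tau$, all roots of $P(z,t)$ are real;
\item as $t\to-\infty$, the non-real roots of $P(z,t)$ are $o(|t|^e)$.
\end{enumerate}
We say that $f$ is \emph{unramified at $\tau$} if the roots of $P$ are power series in $t-\tau$.
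\end{definition}

Let $S\subset\overline F$ be a finite set closed under conjugation over $F$. The \emph{$S$--part} of a square matrix over $F$ is its restriction to the sum of the generalized eigenspaces for the eigenvalues in $S$. In the next two theorems, $M_\lambda$ is a square matrix over $F$, possibly empty, with eigenvalues in $S$, and there is one for each $\lambda$ with $|\lambda|\leq d$. A self-relation \emph{realizes} $(M_\lambda)$ if the $S$--part of $r_\lambda$ is similar to $M_\lambda$ for every $\lambda$.

\begin{thmab}\label{thmB}
The family $(M_\lambda)$ is realized by a relation on an $\FI$--set generated in degree $\leq d$ if and only if, for every $\lambda$, all eigenvalues of $M_\lambda$ have weight $\leq d-|\lambda|$.
\end{thmab}

\begin{thmab}\label{thmC}
The $\lambda$--block of an $\FI$--graph generated in degree $\leq d$ is diagonalizable over $\overline F$, and its eigenvalues are $(d,\lambda)$--admissible.

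Conversely, suppose that each $M_\lambda$ is diagonalizable over $\overline F$ with $(d,\lambda)$--admissible eigenvalues. Then $(M_\lambda)$ is realized by a simple $\FI$--graph generated in degree $\leq d+1$. It is realized by one generated in degree $\leq d$ if $S$ contains no constant function, or if the eigenvalues of each $M_\lambda$ are unramified at $d+\lambda_1-1$.
\end{thmab}

The last hypothesis cannot be dropped (Example~\ref{ex:link}), but it costs nothing when we look at one eigenvalue at a time. We obtain the exact form of \cite[Corollary~C]{RSW}.

\begin{corab}\label{corD}
Let $f\in\overline F$ and $d\geq0$. A polynomial $m(n)$ is, for $n\gg0$, the algebraic multiplicity of $f(n)$ as an eigenvalue of some relation on an $\FI$--set generated in degree $\leq d$ if and only if it is a nonnegative integer combination of the polynomials $\dim\Sp(\lambda[n])$ for which $f$ has weight $\leq d-|\lambda|$. The same holds for $\FI$--graphs, and for simple $\FI$--graphs, using those $\lambda$ for which $f$ is $(d,\lambda)$--admissible.
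\end{corab}

\begin{corab}\label{corE}
A function $f\in\overline F$ is an eigenvalue of a relation on a finitely generated $\FI$--set if and only if $f(n)$ is an algebraic integer for all $n\gg0$. It is an eigenvalue of a finitely generated (simple) $\FI$--graph if and only if $f(n)$ is a totally real algebraic integer for all $n\gg0$.
\end{corab}

Theorem~\ref{thmA} is close to known results, and we prove it mainly because we need its details. Its multiplicity spaces are versions of the cell modules of the partition algebra \cite{Ma}, whose Gram determinants are computed in \cite{En}. Polynomial dependence on $n$ underlies Deligne's interpolation category \cite{De}, and Harman \cite{Har} showed that maps between Young permutation modules have integer-valued structure constants.

The converse statements are the new content. For $d=0$, the question of which eigenvalues occur was answered by Estes \cite{Es}: every totally real algebraic integer is an eigenvalue of a graph. Salez \cite{Sa} showed that a tree suffices. Eigenvalues of symmetric matrices over other rings were studied by Bass, Estes and Guralnick \cite{BEG} for Dedekind domains, by Kummer \cite{Ku} for integral domains, and by Hanselka \cite{Han} for $\R[t]$. We borrow from this literature the use of the trace form, which goes back to Bender \cite{Be}. Those results do not apply here directly. Our eigenvalues are real only on a half-line, and our matrix entries must count elements of an $\FI$--set of bounded degree. We solve the integrality problem and the symmetry problem separately, for one common eigenvector, and then merge the two solutions.

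\begin{remark}
Our constructions produce additional eigenvalues outside $S$. We do not describe entire spectra, which for $d=0$ would mean describing the spectra of all finite graphs. Nor do we determine exactly which families fail to be realized in degree $d$ when the last hypothesis of Theorem~\ref{thmC} is violated.
\end{remark}

\section{\texorpdfstring{$\FI$}{FI}--sets and their blocks}

\subsection{Elementary definitions and properties}\label{sec:defs}

Let $T^m$ be the $\FI$--set of ordered $m$--tuples of distinct elements. An \emph{induced} $\FI$--set is a finite disjoint union of \emph{orbits} $T^m/G$ with $G\subseteq\Sn_m$. Such an orbit has \emph{degree} $m$, and each of its elements has a \emph{support} of size $m$. The degree of an induced $\FI$--set is the largest degree of an orbit.

Let $X$ and $Y$ be induced. Two elements of $X\times Y$ have the same \emph{type} if they have a common image under transition maps. There are finitely many types, and each meets $X_n\times Y_n$ in at most one $\Sn_n$--orbit. Any union of types is a relation.

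By \cite[Theorem~A]{RSW}, an $\FI$--set generated in degree $\leq d$ agrees for $n\gg0$ with an induced $\FI$--set of degree $\leq d$. The proof in \cite[Section~3.4]{RSW} computes the stabilizers of the successive images of a single element, so these isomorphisms commute with transition maps. Moreover, once a relation meets a type, it contains that type in all later degrees. So we may assume throughout that $\FI$--sets are induced and that relations are unions of types.

\begin{definition}
An \textbf{operator} $A:X\to Y$ is a rational-valued function $A(y,x)$ which depends only on the type of $(x,y)$. We regard it as a family of matrices $\Q X_n\to\Q Y_n$, and write $A^*$ for its transpose. It is \textbf{integral} if its values are integers.
\end{definition}

We identify a type with its indicator function, and a map of $\FI$--sets with its linearization. A product of operators need not be an operator, because its entries may depend on $n$. However, $Ap$ and $p^*A$ are operators whenever $p$ is a map of $\FI$--sets. In particular, we may multiply on either side by elements of $\Q\Sn_m$ acting on $T^m$. We write $D_i:T^m\to T^{m-1}$ for the map that forgets the $i$-th coordinate, and $U_i=D_i^*$.

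\subsection{Blocks}

By the Pieri rule, as a representation of $\Sn_n\times\Sn_m$,
\begin{equation}\label{eq:pieri}
\Q T^m_n=\bigoplus\Sp(\nu)\otimes\Sp(\mu),
\end{equation}
summed over $\nu\vdash n$ and $\mu\vdash m$ such that $\nu/\mu$ is a horizontal strip. Thus $\Sp(\lambda[n])$ does not occur in $\Q T^{\ell-1}_n$, and we may identify $\Hom_{\Sn_n}(\Sp(\lambda[n]),\Q T^\ell_n)$ with $\Sp(\lambda)$.

Let $\Omega_\ell(X)$ be the set of types of those pairs $(\ba,x)\in T^\ell\times X$ for which all entries of $\ba$ lie in the support of $x$. Put
\[
W_\lambda(X)=\Q\Omega_\ell(X)\otimes_{\Sn_\ell}\Sp(\lambda),
\]
and define $\Phi_n:W_\lambda(X)\to\Hom_{\Sn_n}(\Sp(\lambda[n]),\Q X_n)$ by $\omega\otimes\xi\mapsto\omega\circ\xi$. By \eqref{eq:pieri} again,
\begin{equation}\label{eq:W}
W_\lambda(T^m)=\bigoplus\Sp(\mu),\qquad\text{over $\mu\vdash m$ with $\mu/\lambda$ a horizontal strip.}
\end{equation}

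\begin{proposition}\label{prop:blocks}
Let $X$ and $Y$ have degree $\leq d$, and let $n\geq d+\lambda_1$. Then $\Phi_n$ is an isomorphism. There are bases of $W_\lambda(X)$ and $W_\lambda(Y)$, chosen orbit by orbit, in which each integral operator $A:X\to Y$ acts by the value at $t=n$ of a polynomial matrix $A_\lambda$. The columns of $A_\lambda$ belonging to an orbit of degree $m$ have entries in $I_{m-\ell}$.
\end{proposition}

\begin{proof}
Call an operator $T^\ell\to X$ \emph{negligible} if its value at $(x,\ba)$ does not depend on some coordinate of $\ba$. It then factors through $T^{\ell-1}$, and so kills $\Sp(\lambda[n])$.

Every type $o$ of $T^\ell\times X$ is an integer combination of negligible operators and elements of $\Omega_\ell(X)$. To see this, let $J$ be the set of coordinates of $\ba$ that lie in the support of $x$, and suppose $J\neq[\ell]$. The indicator of the condition that $(\ba|_J,x)$ has the type prescribed by $o$ is negligible. It is the sum of $o$ and of types with larger $J$, so downward induction on $J$ applies.

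Every $\Sn_n$--map $\Sp(\lambda[n])\to\Q X_n$ extends to $\Q T^\ell_n$, so $\Phi_n$ is surjective. The shape $\lambda[n]/\mu$ is a horizontal strip if and only if $\mu/\lambda$ is one and $\mu_1\leq n-\ell$. For $\mu\vdash m\leq d$, the second condition follows from the first, since $\mu_1\leq\lambda_1+m-\ell$. So the source and target of $\Phi_n$ have the same dimension for $X=T^m$. Taking $G$--coinvariants gives the same for $T^m/G$.

Now let $\omega\in\Omega_\ell(X)$ belong to an orbit of degree $m$. The $(y,\ba)$ entry of $A\omega$ is the sum of $A(y,x)$ over all $x$ with $(\ba,x)\in\omega$. Let $Z$ be the union of $\ba$ and the support of $y$, and sort the $x$ by the part of their support outside $Z$. The entry becomes
\[
\sum_{k=0}^{m-\ell}c_k\binom{n-|Z|}{k},
\]
where the integers $c_k$ depend only on the type of $(\ba,y)$. Hence $A\omega$ is, modulo negligible operators, an $I_{m-\ell}$--combination of $\Omega_\ell(Y)$. It remains to take $\Z$--bases of the lattices generated by the $\omega\otimes\xi$, with $\xi$ in a fixed $\Sn_\ell$--stable lattice of $\Sp(\lambda)$.
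\end{proof}

We often write $A$ for $A_\lambda$. An identity between products of operators that holds for large $n$ holds for their blocks. The blocks of $U_i$, of permutations, and of the pullback along $T^m\to T^m/G$ are constant. Those of $D_i$ have degree at most one, since only $k\leq1$ contributes to the sum above.

\subsection{Proof of Theorem~\ref{thmA}}

The standard inner product on $\Q X_n$ induces one on $W_\lambda(X)$, for which $A^*$ is adjoint to $A$ and distinct orbits are orthogonal. We scale it so that it is independent of $n$ on $W_\lambda(T^\ell)=\Sp(\lambda)$, and call it $B$. The identity
\begin{equation}\label{eq:form}
B(\omega\otimes\xi,w)=B(\xi,\omega^*w)
\end{equation}
shows that $B$ is polynomial in $n$, of degree at most $m-\ell$ on an orbit of degree $m$. We may therefore evaluate it at any real $t$.

The next computation is familiar from the spectra of arrangement graphs \cite{AB}. We write $c(\cdot)$ for the sum of the contents of a shape.

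\begin{lemma}\label{lem:theta}
Let $k=m-\ell$. The operator $C=\sum_iU_iD_i$ on $T^m$ acts on the summand $\Sp(\mu)$ of \eqref{eq:W} by
\[
\theta_{\lambda,\mu}(t)=k(t-m+1)+\tbinom k2-c(\mu/\lambda).
\]
We have $\theta_{\lambda,\mu}(t)\geq k(t-m-\lambda_1+1)$, with equality if $\mu/\lambda$ lies in the first row.
\end{lemma}

\begin{proof}
Let $Z_n$ and $Z_m$ be the sums of all transpositions in $\Sn_n$ and $\Sn_m$. Sorting the transpositions of $[n]$ by how many entries of a tuple they move gives $Z_n=Z_m+(C-m)+\binom{n-m}2$ on $\Q T^m_n$. These class sums act by $c(\lambda[n])=\binom{n-\ell}2+c(\lambda)-\ell$ and by $c(\mu)$, which gives the formula. The $k$ boxes of $\mu/\lambda$ have distinct contents, each at most $\lambda_1+k-1$, which gives the inequality.
\end{proof}

\begin{lemma}\label{lem:pos}
On an orbit of degree $m\geq\ell$, the form $B$ is positive definite for real $t>m+\lambda_1-1$, and its coefficient of $t^{m-\ell}$ is positive definite.
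\end{lemma}

\begin{proof}
Pullback along $T^m\to T^m/G$ multiplies $B$ by $|G|$, so it is enough to treat $T^m$. We induct on $k=m-\ell$, the case $k=0$ being clear. The summands of \eqref{eq:W} are orthogonal, and for $w$ in one of them
\[
\theta_{\lambda,\mu}\,B(w,w)=\sum_iB(D_iw,D_iw),\qquad \theta_{\lambda,\mu}\,w=\sum_iU_iD_iw.
\]
If $t>m+\lambda_1-1$, then $\theta_{\lambda,\mu}>0$. For $w\neq0$ the second identity shows that some $D_iw$ is nonzero, and then the first gives $B(w,w)>0$. For the leading coefficient, apply the same argument to the coefficients of $t^{k+1}$ in the first identity and of $t$ in the second.
\end{proof}

Theorem~\ref{thmA} follows from Proposition~\ref{prop:blocks} and Lemma~\ref{lem:pos}. Its range $n\geq d+\lambda_1$ is optimal, since for $X=T^d$ the multiplicity of $\Sp(\lambda[n])$ is smaller at $n=d+\lambda_1-1$.

\section{Relations with prescribed blocks}

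\subsection{Weights}

We first make the weight condition explicit, and show that it passes to factors.

\begin{proposition}\label{prop:weight}
For $0\leq k\leq ie$, let $\gamma_k$ be the greatest common divisor of the multinomial coefficients $k!/(k_1!\cdots k_i!)$ with $k_1+\dots+k_i=k$ and all $k_j\leq e$.
\begin{enumerate}
\item The polynomials $\gamma_k\binom tk$, for $0\leq k\leq ie$, form a $\Z$--basis of $I_e^i$.
\item Every eigenvalue of a matrix with entries in $I_e$ has weight $\leq e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $\binom tk$ in $\prod_j\binom t{k_j}$ counts the tuples $(B_1,\dots,B_i)$ of sets of sizes $k_j$ with union $[k]$. Sending such a tuple to the ordered set partition $(B_1,B_2\setminus B_1,\dots)$ is $\Sn_k$--equivariant. So if all $k_j\leq e$, this coefficient is divisible by $\gamma_k$. For $k=\sum k_j$ it is the multinomial coefficient itself. Part (1) follows by triangularity.

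For (2), let $a=\sum_k a_{k}\binom tk$ be the $i$-th coefficient of the minimal polynomial of an eigenvalue. It is a polynomial by Gauss's lemma. It has degree at most $ie$, because all eigenvalues are $O(|t|^e)$.

Fix a prime $p$ and $h\geq0$. For $c\in\Z$, let $|g|_{c}$ be the $p$--adic Gauss norm of $g(c+p^ht)$. This is an absolute value on $F$. Amice's theorem (\cite{Am}, see also \cite{Co}) states that
\[
\max_c\Big|\sum_kg_k\tbinom tk\Big|_c=\max_k\big|\,g_k/\lfloor k/p^h\rfloor!\,\big|_p .
\]
So each matrix entry has absolute value at most $|\lfloor e/p^h\rfloor!|_p^{-1}$. The same bound holds for the eigenvalues, under any extension of $|\cdot|_c$ to $\overline F$. Applying Amice's theorem to $a$ gives
\begin{equation}\label{eq:amice}
v_p(a_k)\geq v_p(\lfloor k/p^h\rfloor!)-i\,v_p(\lfloor e/p^h\rfloor!).
\end{equation}
Put $e_h=p^h\lfloor e/p^h\rfloor$, and choose $h$ with $ie_{h+1}\leq k\leq ie_h$. Write $k=\sum k_j$ with $e_{h+1}\leq k_j\leq e_h$, and with all but at most one $k_j$ equal to an endpoint. Then $\sum_j\lfloor k_j/p^r\rfloor$ equals $\lfloor k/p^r\rfloor$ for $r\leq h$, and equals $i\lfloor e/p^r\rfloor$ for $r>h$. By Legendre's formula, the right side of \eqref{eq:amice} is the valuation of $k!/\prod k_j!$. Hence $\gamma_k$ divides $a_k$.
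\end{proof}

\subsection{From eigenvectors to relations}

Fix $d$ and $\lambda$. Let $P\in F[z]$ be a power of a monic irreducible polynomial. Put $K=F[z]/(P)$, and let $f\in K$ be the class of $z$.

Suppose that $X$ has degree $\leq d$, and that the coordinates of $v\in W_\lambda(X)\otimes_\Q K$ span $K$ over $F$. Put
\[
V=\{\psi(v):\psi\in\Hom_F(K,F)\}\subseteq W_\lambda(X)\otimes F.
\]
If an operator $A$ satisfies $Av=fv$, then $A$ preserves $V$. In that case $V$ is dual to $K$ as an $F[z]$--module, and hence isomorphic to $K$.

\begin{definition}
A vector $\varphi\in W_\mu(X)\otimes F$ \textbf{follows} $v$ if $Q_\mu\varphi=0$ for every operator $Q:X\to Y$ such that $Y$ has degree $\leq d$ and $Q_\lambda v=0$. We say that $v$ is \textbf{rigid at $\mu$} if these $\varphi$ form the space $V$ when $\mu=\lambda$, and the zero space when $\mu\neq\lambda$.
\end{definition}

\begin{lemma}\label{lem:low}
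The vector $v$ is rigid at every $\mu\neq\lambda$ with $|\mu|\leq\ell$.
\end{lemma}

\begin{proof}
Let $\pi\in\Q\Sn_{|\mu|}$ be the central idempotent of $\mu$. It kills $W_\lambda(T^{|\mu|})$ and fixes $W_\mu(T^{|\mu|})$. So for $\omega\in\Omega_{|\mu|}(X)$ the operator $\pi\omega^*$ kills $v$, and $\omega^*\varphi=0$ for any follower $\varphi$. By \eqref{eq:form} and the nondegeneracy of $B$, we get $\varphi=0$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $S$ contain the roots of $P$, and let $A$ be an integral operator with $Av=fv$. Suppose that $v$ is rigid at every $\mu$ with $|\mu|\leq d$, or that $S$ contains no constant and $v$ is rigid at every $\mu$ with $|\mu|<d$. Then there is an irreflexive relation on an induced $\FI$--set of degree $\leq d$ whose $\lambda$--block has $S$--part $F[z]/(P)$, and whose other blocks have zero $S$--part. It is symmetric if $A$ is.
\end{proposition}

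\begin{proof}
The blocks with $|\mu|=d$ are constant matrices, so we may ignore them if $S$ contains no constant. For the remaining $\mu$, put $V_\lambda=V$ and $V_\mu=0$ otherwise. By rigidity and finite dimensionality, there is a single integral operator $Q:X\to Y$ with $\ker Q_\mu=V_\mu$ for all these $\mu$.

We first arrange that $A$ and $Q$ take values in $\{0,1\}$. Let $\chi$ be a nontrivial character of a large group $\Pi=(\Z/2)^r$. For each value $m$ of $A$ or $Q$, choose $\Pi_m\subseteq\Pi\setminus\{0\}$ on which $\chi$ sums to $m$. Replace $X$ by $X\times\Pi$, and $v$ by $v\otimes\chi$.
\begin{itemize}
\item Replace $A$ by the relation joining $(x,g)$ to $(x',g')$ when $g+g'\in\Pi_{A(x',x)}$. It is irreflexive, it is symmetric if $A$ is, and it sends $\varphi\otimes\chi$ to $A\varphi\otimes\chi$.
\item Replace $Q$ by the relation joining $(x,g)$ to $y$ when $g\in\Pi_{Q(y,x)}$. Also, for each pair $g,g'$ with $\chi(g)\neq\chi(g')$, add a copy of $X$ to $Y$, whose element $x$ is joined to $(x,g)$ and $(x,g')$.
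\end{itemize}
The new $Q_\mu$ has kernel $V_\mu\otimes\chi$, so our hypotheses persist.

Let $\Delta$ be a finite simple regular graph, of valency $c$, with no eigenvalue in $S$. A large Paley graph will do, since its eigenvalues are $(p-1)/2$ and $(-1\pm\sqrt p)/2$. On $X\sqcup(Y\times\Delta\times[h])$, take the relation given by $A$ on $X$ and by the edges of $\Delta$ on each $\{y\}\times\Delta\times\{j\}$, and join $x$ and $(y,\delta,j)$ in both directions when $Q(y,x)=1$.

The vectors that vanish on $X$ and sum to zero along $\Delta\times[h]$ form an invariant subspace, whose eigenvalues are eigenvalues of $\Delta$. On the complementary subspace of vectors constant along $\Delta\times[h]$, the $\mu$--block is
\[
\begin{pmatrix}A&h|\Delta|\,Q^*\\ Q&c\end{pmatrix}.
\]
This preserves $V_\mu\oplus0$. A function $f'\in S$ is an eigenvalue on the quotient if and only if
\[
A-f'-\frac{h|\Delta|}{c-f'}\,Q^*Q
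\]
is singular on the quotient of $W_\mu(X)\otimes F$ by $V_\mu$. The form $B$ is anisotropic over $F$, being positive for large $t$. So $Q^*Q$ has kernel $V_\mu$ and image $V_\mu^\perp$, and is invertible on that quotient. The determinant of the displayed map is therefore a nonzero polynomial in $h$. For large $h$, the $S$--part of the $\mu$--block is exactly $V_\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:hubs}

The weight condition is necessary by Theorem~\ref{thmA} and Proposition~\ref{prop:weight}. For the converse, we take disjoint unions, and so need only realize one elementary divisor $P=z^N+a_1z^{N-1}+\dots+a_N$ of one $M_\lambda$. By hypothesis $a_i\in I_e^i$. Therefore the finitely generated group
\begin{equation}\label{eq:gamma}
\Gamma_f=\sum_{i=0}^{N-1}I_e^{N-i}f^i\subset K\qquad\text{satisfies}\qquad f\,\Gamma_f\subseteq I_e\Gamma_f.
\end{equation}

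For $0\leq b\leq e$, let the \emph{hub} $H^b$ be the $\FI$--set of $\ell$--tuples together with a disjoint $b$--element set. Let $p_b:H^b\to T^\ell$ be the projection. Fix a nonzero $\xi_0\in W_\lambda(T^\ell)$, and put
\[
\eta_b=p_b^*\xi_0,\qquad \beta_b=\binom{t-\ell}b,\qquad\text{so that}\qquad p_b\eta_b=\beta_b\xi_0.
\]
The $\beta_b$ form a $\Z$--basis of $I_e$.

Let $X$ have one copy of $H^b$ for each pair $(b,w)$, where $w$ runs over a $\Z$--basis of $\Gamma_f$. Let $v$ have component $w\eta_b$ on that copy. The integral operator $p_b^*p_{b'}$ sends $w'\eta_{b'}$ to $\beta_{b'}w'\eta_b$. So by \eqref{eq:gamma} there is an integral operator $A$ with $Av=fv$.

We check rigidity. The component of $v$ at $(b,w)$ is the pullback of its component at $(0,w)$, so the same holds for any follower $\varphi\in W_\mu(X)\otimes F$. If $|\mu|>\ell$, then $W_\mu(H^0)=0$, and so $\varphi=0$. By Lemma~\ref{lem:low}, only $\mu=\lambda$ remains.

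Some element of $\Q\Sn_\ell$ has kernel $\Q\xi_0$ on $\Sp(\lambda)$. So the component of $\varphi$ at $(0,w)$ is $\psi(w)\xi_0$, for a $\Q$--linear map $\psi:\Q\Gamma_f\to F$. The space $\Q\Gamma_f$ has basis $t^jf^i$, for $i<N$ and $j\leq(N-i)e$. If $e\geq1$, applying $p_1$ to the copies of $H^1$ shows that $\psi((t-\ell)w)=(t-\ell)\psi(w)$ whenever $w$ and $tw$ lie in $\Q\Gamma_f$. So, for every $e$, the map $\psi$ extends $F$--linearly to $K$, and $\varphi=\psi(v)$. Proposition~\ref{prop:realize} finishes the proof. \qed

\section{\texorpdfstring{$\FI$}{FI}--graphs}

\subsection{Necessary conditions}\label{sec:nec}

Let $R$ be symmetric. By Theorem~\ref{thmA}, $r_\lambda(t)$ is diagonalizable with real eigenvalues for all real $t>\tau$. Hence it is diagonalizable over $\overline F$, and condition (ii) holds by continuity. Condition (i) is part of Theorem~\ref{thmB}.

Suppose (iii) fails. Then there are $t_i\to-\infty$ and non-real eigenvalues $z_i$ of $r_\lambda(t_i)$, with unit eigenvectors $w_i$, such that $z_i/t_i^e\to c\neq0$ and $w_i\to w$. Self-adjointness gives $B(w_i,\overline{w_i})=0$ at $t=t_i$. Divide by $t_i^e$ and pass to the limit. Lemma~\ref{lem:pos} shows that $w$ is supported on the orbits of degree less than $d$. The corresponding columns of $r_\lambda$ have degree less than $e$, so $cw=\lim t_i^{-e}r_\lambda(t_i)w_i=0$. This contradiction proves the first part of Theorem~\ref{thmC}.

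\subsection{Operators in the top two degrees}

In this and the next two subsections, we fix $d$ and $\lambda$ with $e\geq1$, and a $(d,\lambda)$--admissible function $f$. We let $P$ be its minimal polynomial, of degree $N$, and put $K=F(f)$.

For $0\leq j\leq e$, put $\lambda^{(j)}=(\lambda_1+j,\lambda_2,\dots)$, and let $\pi_j\in\Q\Sn_{\ell+j}$ be its central idempotent. Write $D$ and $U$ for $D_i$ and $U_i$ when $i$ is the last coordinate. Starting from $\xi_0$, define $\xi_j=\pi_jU\xi_{j-1}\in W_\lambda(T^{\ell+j})$.

\begin{lemma}\label{lem:ladder}
For $i\leq j$ we have $\pi_jU^{j-i}\xi_i=\xi_j$. For $j\geq1$ we have $D\xi_j=s_j\xi_{j-1}$, where $s_j$ is a positive rational multiple of $t-\ell-\lambda_1-j+1$.
\end{lemma}

\begin{proof}
We work in $\lambda$--blocks. The only partition containing $\lambda$ that can be obtained by removing a box from $\lambda^{(j)}$ is $\lambda^{(j-1)}$. So $D\pi_j=\pi_{j-1}D\pi_j$. Taking adjoints gives $\pi_jU=\pi_jU\pi_{j-1}$, which proves the first claim.

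By Schur's lemma, $D\pi_jU$ is a scalar $s_j$ on $\Sp(\lambda^{(j-1)})$, and it vanishes on the other summands. The operators $U_iD_i$ are conjugate under $\Sn_{\ell+j}$, so
\[
s_j\dim\Sp(\lambda^{(j-1)})=\tr(\pi_jUD)=\frac{\theta_{\lambda,\lambda^{(j)}}}{\ell+j}\,\dim\Sp(\lambda^{(j)}).
\]
Now apply Lemma~\ref{lem:theta}.
\end{proof}

Put $s=s_e$, a positive multiple of $t-\tau$, and put $\nu=s_1\cdots s_e$. The polynomial $\nu$ has degree $e$ and integer roots. Adjoin $u$ with $u^2=s$, and define
\[
\zeta_0=\xi_{e-1},\qquad\zeta_1=\xi_e/u,\qquad\delta_\alpha=e-1+\alpha\quad(\alpha\in\{0,1\}).
\]
Call $g\in\Q[u]$ \emph{allowed for $(\alpha,\alpha')$} if it has degree at most $\delta_\alpha+\delta_{\alpha'}$, and is even or odd according to the parity of $\alpha+\alpha'$.

\begin{lemma}\label{lem:allowed}
If $g$ is allowed for $(\alpha,\alpha')$, there is an operator $E:T^{d-1+\alpha}\to T^{d-1+\alpha'}$ with $E\zeta_\alpha=g\zeta_{\alpha'}$ and $E^*\zeta_{\alpha'}=g\zeta_\alpha$. If $\alpha=\alpha'$, it may be taken symmetric.
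\end{lemma}

\begin{proof}
Let $j=\delta_\alpha$ and $j'=\delta_{\alpha'}$. For $0\leq i\leq\min(j,j')$, the product $\pi_{j'}U^{j'-i}D^{j-i}\pi_j$ is an operator, and transposing it exchanges $j$ and $j'$. It sends $\xi_j$ to $s_{i+1}\cdots s_j\,\xi_{j'}$. So it has the required property for $g=s_{i+1}\cdots s_j$ if $\alpha=\alpha'$, and for $g=u\,s_{i+1}\cdots s_{e-1}$ otherwise. These $g$ span the allowed polynomials.
\end{proof}

\subsection{Two key lemmas}

Let $L=K[u]/(u^2-s)$, a product of fields of total degree $N$ over $\Q(u)$. Let $\cO$ be the integral closure of $\Q[u]$ in $L$. The involution $u\mapsto-u$ splits it into even and odd parts $\cO_0\oplus\cO_1$, where $\cO_0$ is the integral closure of $\Q[t]$ in $K$.

By (ii), the roots of $P$ are real for every real $u$. A Puiseux series whose determinations are all real on both sides of a point is a real Laurent series. So $P$ splits over $\R((u-u_0))$ for every real $u_0$, and over $\R((1/u))$; compare \cite[Section~3]{Han}. For $x\in L$, let $\deg x$ be its largest degree in $u$ under the $N$ resulting maps $L\to\R((1/u))$. Thus $\deg f\leq2e$. A subscript $\leq q$ will denote the elements of degree at most $q$.

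The associated graded module of $\cO$ for this filtration is torsion-free over $\Q[u]$ and bounded below, so it is free. Lifting a homogeneous basis, we get a $\Q[u]$--basis $g_1,\dots,g_N$ of $\cO$, consisting of even and odd elements, with
\[
\deg\sum_jh_jg_j=\max_j\,(\deg h_j+d_j)\qquad\text{for all } h_j\in\Q(u),\qquad\text{where } d_j=\deg g_j .
\]
Fix a large odd integer $q$, and put $\Lambda=\cO_{\leq q}=\Lambda_0\oplus\Lambda_1$. This space has basis $u^ag_j$, for $0\leq a\leq q_j:=q-d_j$.

Condition (iii) enters only through the inequality
\begin{equation}\label{eq:deg}
\deg(fx)\leq q+e+\delta_\alpha\qquad\text{for }x\in\Lambda_\alpha.
\end{equation}
This is clear for $\alpha=1$. For $\alpha=0$, it is clear on each branch where $f$ has degree less than $2e$. On a branch where $f$ has degree $2e$, condition (iii) says that $f$ is real for large imaginary $u$, so its series is even in $u$. Then the series of $x\in K$ is even as well, and has degree at most $q-1$. This proves \eqref{eq:deg}.

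\begin{lemma}\label{lem:tensor}
There are positive definite symmetric tensors $\rho_\alpha\in\Lambda_\alpha\otimes_\Q\Lambda_\alpha$ such that the image $\Theta$ of $\rho_0+\rho_1$ in $\cO\otimes_{\Q[u]}\cO$ satisfies $(f\otimes1)\Theta=(1\otimes f)\Theta$.
\end{lemma}

\begin{proof}
Let $G=(\tr(g_ig_j))$ be the matrix of the trace form of $L$ over $\Q(u)$. For real $u_0$, the algebra $\cO\otimes\R[[u-u_0]]$ is normal, and so it equals $\R[[u-u_0]]^N$. Hence $G(u_0)$ is positive definite. Likewise, the $u^{-d_j}g_j$ form a basis of the integral closure of the local ring at infinity, so $(u^{-d_i-d_j}G_{ij})$ has a positive definite limit there. Put
\[
(\Theta_{ij})=(1+u^2)^{q-\sum d_j}\det(G)\,G^{-1},\qquad\Theta=\sum_{i,j}\Theta_{ij}\,g_i\otimes g_j.
\]
Multiplication by $f$ is self-adjoint for the trace form, so $(f\otimes1)\Theta=(1\otimes f)\Theta$. Also $\Theta$ is invariant under the involution. The polynomial matrix $(\Theta_{ij})$ is positive definite on $\R$, and $(u^{-q_i-q_j}\Theta_{ij})$ has a positive definite limit at infinity.

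It follows that, for small $\varepsilon>0$, the matrix of $\Theta-\varepsilon\sum_{j}\sum_{a\leq q_j}u^ag_j\otimes u^ag_j$ is positive semidefinite for all real $u$. A symmetric matrix over $\R[u]$ with this property is a sum of matrices $ww^T$ with $w\in\R[u]^N$ (\cite{CLR}, see also \cite{HS}). The diagonal entries show that $\deg w_j\leq q_j$.

So $\Theta$ is the image of a positive definite symmetric tensor on $\Lambda\otimes\R$. The symmetric preimages of $\Theta$ form an affine space defined over $\Q$, so a rational positive definite preimage exists. Averaging it over the involution gives $\rho_0+\rho_1$.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $x_i\in\Lambda_{\alpha_i}$ be a finite family spanning $\Lambda$. Let $y_i\in\cO_{\alpha_i}$ have degree at most $q+e+\delta_{\alpha_i}$. If $\sum x_i\otimes y_i$ is symmetric in $\cO\otimes_{\Q[u]}\cO$, then there is a symmetric matrix $G$, with $G_{ii'}$ allowed for $(\alpha_i,\alpha_{i'})$, such that $Gx=y$.
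\end{lemma}

\begin{proof}
The statement is invariant under $x\mapsto Mx$, $y\mapsto (M^T)^{-1}y$, for invertible rational matrices $M$ that preserve parity. So we may assume that the $x_i$ are the basis elements $u^ag_j$, together with some zeros.

Suppose the monomial $u^kg_j$ occurs in $y_i$. Let $a=\min(k,q_j)$, and let $\alpha$ be the parity of $u^ag_j$. Then $k-a\leq e+\delta_{\alpha_i}$, and $k-a\equiv\delta_\alpha+\delta_{\alpha_i}\pmod 2$. Since $\delta_\alpha\geq e-1$, we conclude:
\begin{equation}\label{eq:row}
u^{k-a}\text{ is allowed for }(\alpha_i,\alpha).
\end{equation}
So each single row of $Gx=y$ can be solved. This disposes of the indices with $x_i=0$, because their columns contribute nothing. We now assume there are none.

It suffices to solve $Gx=y$ and $G^Tx=y$ with allowed entries, and then replace $G$ by $(G+G^T)/2$. These equations split into independent systems, indexed by $j$, $j'$ and an integer $k$ of the same parity as $g_jg_{j'}$. The unknowns of one system are indexed by cells $(a,a')$ in the rectangle $[0,q_j]\times[0,q_{j'}]$. The unknown at $(a,a')$ is the coefficient of $u^{k-a-a'}$ in the entry of $G$ with row $u^ag_j$ and column $u^{a'}g_{j'}$. It is present when that power of $u$ is allowed.

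The equation $Gx=y$ prescribes the row sums of this array, and $G^Tx=y$ prescribes its column sums. The two totals are the coefficients of $u^kg_j\otimes g_{j'}$ and of $u^kg_{j'}\otimes g_j$ in $\sum x_i\otimes y_i$, so they agree. By \eqref{eq:row}, every row or column with a nonzero prescribed sum contains an unknown. Such a system is solvable provided its cells are connected under the relation of sharing a row or column.

The parity condition on $u^{k-a-a'}$ holds automatically. So the cells are all those with $0\leq k-a-a'\leq2e-1$, together with some having $k-a-a'=2e$. The former lie on $2e\geq2$ consecutive antidiagonals of the plane. Within the rectangle they are connected, since two consecutive antidiagonals of a rectangle form a zigzag path, and an extreme antidiagonal is a single corner. Each of the latter cells is adjacent to one of the former, unless it is the corner $(q_j,q_{j'})$, in which case it is the only cell.
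\end{proof}

\subsection{Constructing a symmetric operator}

\begin{proposition}\label{prop:main}
There are an induced $\FI$--set $X$ of degree $\leq d$, a symmetric integral operator $A$ on $X$, and $v\in W_\lambda(X)\otimes K$ whose coordinates span $K$ over $F$, such that $Av=fv$. The vector $v$ is rigid at every $\mu$ with $|\mu|<d$. If $f$ is unramified at $\tau$, it is also rigid at every $\mu$ with $|\mu|=d$.
\end{proposition}

\begin{proof}
\emph{Step 1: lattices.} Let $\Gamma'$ be a lattice in the vector space $(\cO_0)_{\leq q-1-2(N+1)e}$, and put $\Gamma=\nu\,\Gamma_f\Gamma'$, with $\Gamma_f$ as in \eqref{eq:gamma}. Since $q$ is large,
\begin{equation}\label{eq:hub}
f\Gamma\subseteq I_e\Gamma,\qquad\Q\Gamma=\nu\,(\cO_0)_{\leq q-1-2e},\qquad\Q I_e\Gamma=\nu\,(\cO_0)_{\leq q-1}.
\end{equation}
In particular, for $w\in\Gamma$ and $b\leq e$, the elements $uw$, $u\beta_bw/\nu$ and $ufw/\nu$ lie in $\Lambda_1$.

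The vector space $\cO_\alpha/u^\alpha\nu\cO_0$ is killed by $s\nu$. So it is finite dimensional, and $t$ acts on it with integer eigenvalues. Since $P$ has integer-valued coefficients, $f$ acts on it with eigenvalues that are algebraic integers. Hence every lattice in it lies in an $f$--stable lattice.

As $q$ is large, $\Lambda_\alpha$ maps onto this space. We may therefore choose a lattice $\Lambda_\alpha^\Z\subset\Lambda_\alpha$ with $f$--stable image. By \eqref{eq:deg} and \eqref{eq:hub}, we have $f\Lambda^\Z_\alpha\subseteq\Lambda^\Z_\alpha+u^\alpha\Q I_e\Gamma$. After dividing $\Gamma$ by a positive integer, which preserves \eqref{eq:hub}, we get
\begin{equation}\label{eq:core}
f\Lambda^\Z_\alpha\subseteq\Lambda^\Z_\alpha+d!\,u^\alpha I_e\Gamma.
\end{equation}

\emph{Step 2: the vector.} Summing over $0\leq b\leq e$ and over $w$ in a $\Z$--basis of $\Gamma$, put
\[
\Theta'=\sum_{b,w}(u\beta_bw/\nu)\otimes uw\in\cO\otimes_{\Q[u]}\cO.
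\]
Each summand is a $\Q(u)$--multiple of $w\otimes w$. So $\Theta'$ is symmetric, and it is the image of a symmetric tensor $\rho'\in\Lambda_1\otimes_\Q\Lambda_1$.

For a large integer $h$, the tensors $h\rho_0$ and $h\rho_1-\rho'$ are positive definite. Each is then a positive rational combination of squares $x\otimes x$ of lattice vectors, among which we may include a $\Z$--basis. Clearing denominators by an integer $h'$ and allowing repetitions, we get elements $x_i\in\Lambda^\Z_{\alpha_i}$, including bases of both lattices, with
\begin{equation}\label{eq:balance}
\sum_ix_i\otimes x_i+h'\Theta'=hh'\Theta.
\end{equation}
Let $X$ have a \emph{core} orbit $T^{d-1+\alpha_i}$ for each $i$, and $h'$ copies of the hub $H^b$ for each pair $(b,w)$. Let $v$ have components $x_i\zeta_{\alpha_i}$ on the core and $w\eta_b$ on the hubs. These are defined over $K$, since $x_i/u^{\alpha_i}\in K$.

\emph{Step 3: an integral operator $A'$ with $A'v=fv$.} On the hubs we use $f\Gamma\subseteq I_e\Gamma$, as in Section~\ref{sec:hubs}. On the core we use \eqref{eq:core}. Its first term is supplied by identity operators between core orbits. Its second term is supplied by the integral operators $d!\,\pi_{\delta_\alpha}U^{\delta_\alpha}p_b$, which send $w\eta_b$ to $d!\,u^\alpha\beta_bw\,\zeta_\alpha$.

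\emph{Step 4: a symmetric rational operator $A''$ with $A''v=fv$.} Index the hubs by $j$, with data $(b_j,w_j)$. Write $ufw_j/\nu=\sum_ic_{ji}x_i$, where $c_{ji}\in\Q$ vanishes unless $\alpha_i=1$. Let $A''$ be $c_{ji}\,p_{b_j}^*D^e\pi_e$ from core orbit $i$ to hub $j$, its transpose in the other direction, and zero between hubs. Since $p_b^*D^e\pi_e$ sends $\zeta_1$ to $(\nu/u)\eta_b$, the equation $A''v=fv$ holds on the hubs.

The transpose sends $\eta_b$ to $u\beta_b\zeta_1$. So the part of $A''$ within the core must send $(x_i\zeta_{\alpha_i})_i$ to $(y_i\zeta_{\alpha_i})_i$, where
\[
y_i=fx_i-\sum_jc_{ji}\,u\beta_{b_j}w_j.
\]
By \eqref{eq:deg} and \eqref{eq:hub}, these satisfy the degree bounds of Lemma~\ref{lem:sym}. By \eqref{eq:balance},
\[
\sum_ix_i\otimes y_i=hh'(1\otimes f)\Theta-h'(1\otimes f+f\otimes1)\Theta',
\]
which is symmetric by Lemma~\ref{lem:tensor}. Lemmas~\ref{lem:sym} and~\ref{lem:allowed} now provide the rest of $A''$.

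\emph{Step 5: merging the two operators.} Choose $k\geq1$ such that $kA''$ is integral. Let $\mathbf1\in\Z^k$ be the all-ones vector, and let $\epsilon\in\Z^k$ be the first basis vector. On $k$ copies of $X$, put
\[
A=\mathbf1\epsilon^T\otimes A'+\epsilon\mathbf1^T\otimes A'^*-\epsilon\epsilon^T\otimes k(A'+A'^*-A'').
\]
This operator is symmetric and integral. Since $A'v=A''v=fv$,
\[
A(\mathbf1\otimes v)=\mathbf1\otimes fv+k\epsilon\otimes A'^*v-k\epsilon\otimes A'^*v=f(\mathbf1\otimes v).
\]
We replace $X$ by its $k$ copies and $v$ by $\mathbf1\otimes v$. This only repeats core orbits and hubs.

\emph{Step 6: rigidity.} Let $\varphi\in W_\mu(X)\otimes F$ follow $v$. Each hub component of $v$ is obtained from the core components by an operator, because $uw/\nu\in\Lambda_1$. So $\varphi$ is determined by its core components.

These satisfy every rational linear relation satisfied by the $x_i$ of a given parity. We may thus write them as $\varphi(x_i)$, for $\Q$--linear maps $\varphi:\Lambda_\alpha\to W_\mu(T^{d-1+\alpha})\otimes F$. The values of these maps are fixed by $\pi_{\delta_\alpha}$. More generally,
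\begin{equation}\label{eq:rule}
E\zeta_\alpha=g\zeta_{\alpha'}\quad\Longrightarrow\quad E\varphi(x)=\varphi(gx)\quad\text{whenever }x\in\Lambda_\alpha,\ gx\in\Lambda_{\alpha'},
\end{equation}
for any operator $E$ and $g\in\Q[u]$. By Lemma~\ref{lem:allowed}, this applies to $g=u$ in both directions. In view of Lemma~\ref{lem:low}, there are three cases.

\emph{Case $\mu=\lambda$.} The representation \eqref{eq:W} is multiplicity-free, so some element of the group algebra has kernel exactly $\Q\xi_{\delta_\alpha}$ on it. Hence $\varphi(x)=\psi(x)\zeta_\alpha$ with $\psi(x)\in u^\alpha F$. By \eqref{eq:rule}, $\psi(ux)=u\psi(x)$ whenever $x,ux\in\Lambda$. So $\psi$ extends to a $\Q(u)$--linear map $L\to\Q(u)$ preserving parity. This restricts to an $F$--linear map $K\to F$, and $\varphi=\psi(v)$.

\emph{Case $\ell<|\mu|<d$.} Here $e\geq2$. The operator $C$ of Lemma~\ref{lem:theta} multiplies $\zeta_1$ by $e(t-\tau)$. It multiplies the vectors $\varphi(x)$, $x\in\Lambda_1$, by a nonconstant polynomial $\theta$. So \eqref{eq:rule} gives $\varphi(g(t)x)=g(\tau+\theta/e)\varphi(x)$ for every nonzero polynomial $g$ with $x,g(t)x\in\Lambda_1$.

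The operator $\pi_eU^eD^e\pi_e$ multiplies $\zeta_1$ by $\nu$. Its $\mu$--block is zero, since it factors through $T^\ell$. Taking $g=\nu$, we find $\varphi(x)=0$ for all $x\in\Lambda_1$ of degree at most $q-2e$. These elements generate $\Lambda_1$ under multiplication by $t$, so $\varphi$ vanishes on $\Lambda_1$.

Now let $x\in\Lambda_0$ have degree at most $q-2$. Since $\varphi(ux)=0$, rule \eqref{eq:rule} gives $\varphi((t-\tau)x)=0$. The operator $C$ multiplies $\zeta_0$ by $(e-1)(t-\tau+1)$, and so $C\varphi(x)=(e-1)\varphi(x)$. But $C$ multiplies $\varphi(x)$ by a polynomial that is either zero or nonconstant. Hence $\varphi(x)=0$. These $x$, and their multiples by $t-\tau$, span $\Lambda_0$. Thus $\varphi=0$.

\emph{Case $|\mu|=d$, with $f$ unramified at $\tau$.} Here $W_\mu(T^{d-1})=0$, so $\varphi$ vanishes on $\Lambda_0$. Since $s$ is a uniformizer at every prime of $\cO_0$ containing it, we have $\cO_1=u\cO_0$. So each element of $\Lambda_1$ is $ux$ with $x\in\Lambda_0$, and \eqref{eq:rule} gives $\varphi=0$.
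\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Necessity was proved in Section~\ref{sec:nec}. For the converse in degree $d$, we take disjoint unions as before. It is enough to realize one irreducible polynomial $P$, with root $f$, in one block $\lambda$. If $e\geq1$, apply Propositions~\ref{prop:main} and~\ref{prop:realize}.

If $e=0$, then $f$ is a totally real algebraic integer. By Estes's theorem \cite{Es}, it is an eigenvalue of a symmetric integer matrix, with an eigenvector $(x_i)$ whose entries lie in $\Q(f)$ and necessarily span it. Let this matrix act on copies of $T^d$, and put $v=(x_i\xi_0)_i$. A follower of $v$ in the $\lambda$--block has the form $(\psi(x_i)\xi_0)_i$, for a $\Q$--linear map $\psi:\Q(f)\to F$, and so lies in $V$. Lemma~\ref{lem:low} gives rigidity at all other $\mu$, and Proposition~\ref{prop:realize} applies.

Finally, a $(d,\lambda)$--admissible function is $(d+1,\lambda)$--admissible. It is also unramified at $\tau+1$, because its conjugates are real on both sides of that point. So the statement in degree $d+1$ follows from what we have proved. \qed

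\begin{example}\label{ex:link}
Let $d=1$, so that the orbits are copies of $T^0$ and $T^1$. The blocks of a symmetric relation have the form
\[
r_\emptyset=\begin{pmatrix}M_1&tM_2\\ M_2^T&M_3+tM_4\end{pmatrix},\qquad r_{(1)}=M_3,
\]
with constant $M_i$, and $r_\emptyset$ is self-adjoint for $\operatorname{diag}(1,t)$. Suppose $\sqrt t$ is an eigenvalue of $r_\emptyset$. For $t<0$ its unit eigenvectors are isotropic. As $t\to0^-$, they accumulate at a vector $(0,w)$ with $M_3w=0$. So $0$ is an eigenvalue of $r_{(1)}$.

Therefore, with $S=\{0,\pm\sqrt t\}$, no $\FI$--graph of degree one realizes a family in which $M_\emptyset$ has eigenvalues $\pm\sqrt t$ and $M_{(1)}$ is empty. By Theorem~\ref{thmB}, a directed one does.
\end{example}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{corD}]
Distinct algebraic functions differ at all large $n$. So the multiplicity of $f(n)$ is eventually $\sum_\lambda m_\lambda\dim\Sp(\lambda[n])$, where $m_\lambda$ is the multiplicity of $f$ in $r_\lambda$. Apply Theorems~\ref{thmB} and~\ref{thmC}, with $S$ the set of conjugates of $f$. Either $S$ contains no constant, or $f$ is constant and hence unramified.
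\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
The conditions are necessary because $r_n$ is an integer matrix, which is symmetric for a graph.

Conversely, let $P$ be the minimal polynomial of $f$. By Hilbert's irreducibility theorem, every arithmetic progression contains arbitrarily large $n$ for which $P(z,n)$ is irreducible. For such $n$, it is the minimal polynomial of $f(n)$, and so has integer coefficients. A rational function over $\Q$ with infinitely many integer values at integers is a polynomial. Its values at integers are then periodic modulo $\Z$. So the coefficients of $P$ are integer-valued polynomials, and $f$ has weight $\leq d$ for large $d$.

If the $f(n)$ are totally real, then $P(z,t)$ has $N$ real roots for arbitrarily large $t$. The number of real roots is eventually constant, so this holds for all large $t$. Then $f$ is $(d,\emptyset)$--admissible for large $d$. Now apply Corollary~\ref{corD}.
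\end{proof}

\begin{example}
We return to the functions from the introduction.

The function $\sqrt{t-c}$ is admissible exactly when $e\geq1$ and $\tau\geq c$. Subject to $e\geq1$, the largest value of $\tau$ is $2d-2$, attained at $\lambda=(d-1)$.

The function $t+\sqrt t$ has weight $\leq1$. It fails (iii) when $e=1$, and it is $(2,\emptyset)$--admissible.

The function $\binom t6^{1/2}$ has weight $\leq e$ exactly when $\binom t6\in I_e^2$. For $e=3,4,5$, the number $\gamma_6$ of Proposition~\ref{prop:weight} is $20$, $5$, $1$. So the least degree for a relation is $5$. Since $\binom t6<0$ for $4<t<5$, condition (ii) fails for $(5,\emptyset)$, and the least degree for a graph is $6$.
\end{example}

\end{document}
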